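\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\cL}{{\mathcal L}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Transverse instability of large solitary waves]{Transverse stability and instability of large solitary waves in a two-dimensional Camassa--Holm equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study smooth line solitary waves of speed $c$ on a background $k>0$ in the Camassa--Holm equation with transverse dispersion of KP-II type. Geyer, Liu, and Pelinovsky proved that these waves are linearly stable if their amplitude $c-3k$ is small. We show that (i) waves of any amplitude are linearly stable outside a compact band of transverse wave numbers $\eta$, and (ii) every wave with $c\geq 250k$ is spectrally and nonlinearly unstable. As $c/k\to\infty$, the unstable band begins at $\eta^2=(2+o(1))\,c/\log(c/k)$ and ends at $\eta^2\asymp c^4/k^3$.
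\end{abstract}

\maketitle

\section{Introduction}

The Camassa--Holm (CH) equation
\begin{equation}\label{CH}
u_t-u_{txx}+3uu_x=2u_xu_{xx}+uu_{xxx}
\end{equation}
is an integrable model of shallow water waves \cite{CH}. On each background $k>0$ it has smooth solitary waves of all speeds $c>3k$, and they are orbitally stable \cite{CS}. They resemble KdV solitons as $c\to3k$ and converge to the peakon $ce^{-|x|}$ as $k\to0$.

A weak dependence on a second variable is described by \emph{the CH-KP equation}
\begin{equation}\label{CHKP}
(u_t-u_{txx}+3uu_x-2u_xu_{xx}-uu_{xxx})_x+u_{yy}=0.
\end{equation}
We refer to \cite{Chen,GLLY} for its derivation, to \cite{GLLY} for local well-posedness and wave breaking, and to \cite{CFS} for a Hamiltonian approach. The last term has the same sign as in the KP-II equation, whose line solitons are transversely stable \cite{APS,M,MT}. With the opposite sign, the solitary waves of \eqref{CH} are transversely unstable \cite{CJ}.

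The work closest to ours is that of Geyer, Liu, and Pelinovsky \cite{GLP}. They proved that long transverse perturbations move the double zero eigenvalue of the linearization into the left half-plane, for every amplitude. They also proved, by comparison with KP-II, that waves of small amplitude are linearly stable for all transverse wave numbers. These results suggested that every smooth solitary wave is transversely stable in \eqref{CHKP}.

Since then, the one-dimensional linearization has been resolved for all amplitudes \cite{CLLW}, and the transverse problem has been studied for small periodic waves \cite{CFWX}. In other models of KP-II type, proofs of transverse stability have also relied on exact or approximate integrability, see \cite{MS} and the discussion in \cite{Y}. An instability with the KP-II sign was found by long-wave asymptotics for certain generalized KP equations \cite{KTN}, but the first result of \cite{GLP} excludes this mechanism for \eqref{CHKP}. To our knowledge, the stability of large solitary waves in \eqref{CHKP} has remained open.

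\emph{We extend the stability theorem of \cite{GLP} to all amplitudes outside a band of transverse wave numbers, and we prove that this band cannot be removed.} More precisely:
\begin{itemize}
\item Every smooth solitary wave is linearly stable under long and under short transverse perturbations.
\item Every wave with $c\geq250k$ has a positive eigenvalue at an explicit wave number. For large $c/k$ we find the lower edge of the unstable band asymptotically and the upper edge up to a constant factor.
\item The unstable eigenvalue leads to nonlinear instability under transversely periodic perturbations.
\end{itemize}
Section \ref{sec-2} contains the statements, and Sections \ref{sec-3}, \ref{sec-4}, and \ref{sec-5} contain the proofs. Section \ref{sec-6} lists what remains open.

\section{Smooth solitary waves}\label{sec-2}

Let $c>3k>0$. The solitary wave is $u=\phi(x-ct)$ with $\phi=k+\psi$, where $\psi$ is smooth, even, positive, decreasing on $(0,\infty)$, exponentially decaying, and
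\begin{equation}\label{profile}
(\psi')^2=\psi^2\,\frac{c-3k-\psi}{c-k-\psi},\qquad \psi(0)=c-3k,
\end{equation}
see \cite[Lemma 2.1]{GLP}. A perturbation $e^{\lambda t+i\eta y}v(x-ct)$ solves the linearized equation if
\begin{equation}\label{EV}
A_\eta v=\lambda v,\qquad A_\eta:=J(L+\eta^2\partial_x^{-2}),
\end{equation}
where $J:=\partial_x(1-\partial_x^2)^{-1}$ and $L:=c-3\phi+\phi''-\partial_x(c-\phi)\partial_x$. As in \cite{GLP,PW94}, we use the spaces
$$
L^2_\nu:=\{v: e^{\nu x}v\in L^2(\R)\},\qquad 0<\nu<\nu_0:=\sqrt{\frac{c-3k}{c-k}},
$$
in which $A_\eta$ has the domain $H^1_\nu:=e^{-\nu x}H^1(\R)$. Let $A_\eta^\infty$ be the operator obtained by replacing $\phi$ with $k$. We use the following known facts.

\begin{proposition}[{\cite[Theorem 2.6 and Lemma 3.6]{GLP}}]\label{prop-GLP}
Let $c>3k$ and $\nu\in(0,\nu_0)$. The spectrum of $A_0^\infty$ in $L^2_\nu$ lies in $\{\Re\lambda\leq-\beta_0\}$ for some $\beta_0>0$. Zero is an algebraically double eigenvalue of $A_0$ in $L^2_\nu$. For small $\eta\neq0$ it splits into two simple eigenvalues $\lambda_\pm(\eta)$ of $A_\eta$ with negative real parts.
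\end{proposition}

\begin{definition}
A wave number $\eta\neq0$ is stable if, for every $\nu\in(0,\nu_0)$, the spectrum of $A_\eta$ in $L^2_\nu$ lies in $\{\Re\lambda\leq-\beta\}$ for some $\beta>0$. It is unstable if \eqref{EV} has a solution with $\Re\lambda>0$ and $v\neq0$ such that $\partial_x^{-1}v$ and all its derivatives decay exponentially as $|x|\to\infty$.
\end{definition}

The stability theorem \cite[Theorem 2.8]{GLP} requires $c-3k$ to be sufficiently small. \emph{Our first result removes this restriction for long and for short transverse waves.}

\begin{theorem}\label{thm-stab}
There is an absolute constant $C_0$ with the following property. For every $c>3k>0$ and $\nu\in(0,\nu_0)$ there exist $\eta_0,\beta,C>0$ such that:
\begin{itemize}
\item[(i)] If $0<|\eta|\leq\eta_0$, then $\lambda_\pm(\eta)$ are the only points of the spectrum of $A_\eta$ in $L^2_\nu$ with $\Re\lambda\geq-\beta$.
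\item[(ii)] If $\eta^2\geq C_0c^4/k^3$, then $\|e^{tA_\eta}\|_{L^2_\nu\to L^2_\nu}\leq Ce^{-\beta t}$ for all $t\geq0$.
\end{itemize}
All these wave numbers are stable.
\end{theorem}

\emph{Our second and main result shows that large waves are unstable between these two ranges.}

\begin{theorem}\label{thm-inst}
{\rm(i)} If $c\geq250k$, then the wave numbers with $\eta^2=12(c-3k)^2/(c-k)$ are unstable.

{\rm(ii)} There is an absolute constant $C_1$ such that, for every $\delta\in(0,1)$ and all sufficiently large $c/k$, the wave number $\eta$ is
\begin{align*}
\text{stable if}\quad & 0<\eta^2\leq\frac{(2-\delta)c}{\log(c/k)},\\
\text{unstable if}\quad & \frac{(2+\delta)c}{\log(c/k)}\leq\eta^2\leq\frac{c^4}{C_1k^3}.
\end{align*}
In both cases of instability, $A_\eta$ has a real positive eigenvalue.
\end{theorem}

\begin{remark}
Thus the order $c^4/k^3$ in Theorem \ref{thm-stab} is optimal. Moreover, for fixed $c$ and any fixed $\eta\neq0$, the wave number $\eta$ is unstable for all sufficiently small $k$. For each fixed wave the unstable band stays away from $\eta=0$, which is why the expansion in \cite{GLP} does not detect it.
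\end{remark}

\emph{Our third result transfers the instability to the nonlinear equation.}

\begin{theorem}\label{thm-nonlin}
Let $\eta_*>0$ be unstable and let $\Omega:=\R\times(\R/\frac{2\pi}{\eta_*}\mathbb Z)$. There exist a real function $v_0$, with $v_0,\partial_x^{-1}v_0\in H^\infty(\Omega)$, and $\delta_0>0$ such that the following holds for all small $\epsilon>0$. The solution of \eqref{CHKP} with initial data $\phi+\epsilon v_0$ remains in $k+H^\infty(\Omega)$ up to a time $T_\epsilon=O(|\log\epsilon|)$, and
$$
\inf_{x_0\in\R}\|u(T_\epsilon)-\phi(\cdot-x_0)\|_{L^2(\Omega)}\geq\delta_0.
$$
In particular, every solitary wave with $c\geq250k$ is nonlinearly transversely unstable.
\end{theorem}

\section{Proof of Theorem \ref{thm-stab}}\label{sec-3}

\subsection{Preliminary results}

The scaling symmetry of \eqref{CHKP} allows us to divide $\phi,c,k,\lambda$, and $\eta^2$ by $c-k$. From now on,
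$$
c-k=1,\qquad \kappa:=\frac{2k}{c-k}\in(0,1),\qquad \nu_0^2=1-\kappa .
$$
We set
$$
a:=1-\psi\in[\kappa,1),\qquad s:=-\frac{\psi'}{\psi},\qquad \zeta:=\int_0^x\frac{dx'}{a(x')}.
$$
A prime denotes $\partial_x$ and a dot denotes $\partial_\zeta=a\partial_x$. It follows from \eqref{profile} that
\begin{equation}\label{ids}
a(1-s^2)=\kappa,\quad a'=s\psi,\quad \dot s=\frac{\nu_0^2-s^2}{2}=\frac{\kappa\psi}{2a},\quad \zeta=x+\log\frac{a(1+s)^2}{\kappa}.
\end{equation}
In particular, $s$ is odd and increases from $-\nu_0$ to $\nu_0$. Furthermore,
\begin{equation}\label{Lb}
L=-\partial_xa\partial_x+b,\qquad b=2a-1-\frac\kappa2(1+a^{-2}),\qquad |b|\leq2+s',
\end{equation}
and, with $B:=\partial_x-\partial_x^3$,
\begin{equation}\label{A-split}
A_\eta=a\partial_x+K+\eta^2B^{-1},\qquad Kv:=(1-\partial_x^2)^{-1}\big[((b-a)v)'+a'v\big].
\end{equation}
The symbol of $B$ in $L^2_\nu$ has real part $-\nu(1-\nu^2+3\xi^2)<0$. Hence the spectrum of $A_\eta^\infty$ lies in $\{\Re\lambda\leq-\beta_0\}$ for all $\eta$, and
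\begin{equation}\label{apriori}
\Re\langle A_\eta v,v\rangle_{L^2_\nu}\leq C\|v\|^2_{L^2_\nu}\quad\text{uniformly in }\eta .
\end{equation}

With $v=w'$, problem \eqref{EV} becomes
\begin{equation}\label{ODE}
(aw'')''-(bw')'+\lambda(w'-w''')=\eta^2w.
\end{equation}
The limiting equation at infinity has the solution $e^{-rx}$ if $r$ is a root of
$$
P(r):=r^4-\nu_0^2r^2+\lambda(r^3-r)-\eta^2 .
$$
For $\Re\lambda>-\beta_0$ no root has real part $\nu$, and for $\lambda=\eta=0$ the roots are $0,0,\pm\nu_0$. So exactly one root $r=r(\lambda,\eta)$ has real part greater than $\nu$. If $\Re\lambda\geq0$, this holds for every $\nu\in(0,\nu_0)$, so $\Re r\geq\nu_0$ and the other roots have nonpositive real parts. These real parts are negative if $\Re\lambda>0$ and $\eta\neq0$, since $P$ then has no imaginary root.

The coefficients of \eqref{ODE} converge exponentially fast. By standard asymptotic theory \cite{CL,PW92}, there is a unique \emph{Jost solution} $w\sim e^{-rx}$ as $x\to+\infty$. It depends continuously on the parameters and is real for real $\lambda$. We define the Evans function
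\begin{equation}\label{Evans}
D(\lambda,\eta):=2\kappa w'(0)w''(0)-\lambda\big(w(0)^2+w'(0)^2\big)-2\eta^2w(0)\int_0^\infty w\,dx .
\end{equation}
The last assertion of the next lemma is an instance of the parity argument used in \cite{PW92}.

\begin{lemma}\label{lem-Evans}
In $\{\Re\lambda>-\beta_0\}$, the spectrum of $A_\eta$ in $L^2_\nu$ consists of isolated eigenvalues of finite multiplicity, and these are the zeros of $D(\cdot,\eta)$. If $\eta\neq0$ and there is a zero with $\Re\lambda>0$, then $\eta$ is unstable. If $D(0,\eta)>0$, then there is a real positive zero.
\end{lemma}

\begin{proof}
The operator $a^{-1}(\lambda-A_\eta)-(\lambda-A_\eta^\infty)$ is compact from $H^1_\nu$ to $L^2_\nu$. Hence $\lambda-A_\eta$ is Fredholm of index zero. It is invertible for large $\lambda>0$ by \eqref{apriori}, so the spectrum in this half-plane is discrete.

If $w$ solves \eqref{ODE} and $y$ solves \eqref{ODE} with $-\lambda$ in place of $\lambda$, then
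\begin{align*}
[y,w]:={}&y(aw'')'-ay'w''+ay''w'-(ay'')'w-b(yw'-y'w)\\
&+\lambda(yw-yw''+y'w'-y''w)
\end{align*}
does not depend on $x$. Let $w$ be the Jost solution. Since $a$ and $b$ are even, we may take $y(x)=w(-x)$. Evaluating at $x=0$ and using
$$
(aw'')'-bw'+\lambda(w-w'')=-\eta^2\int_x^\infty w\,dx',
$$
we find that $[y,w]=D$. The solutions of \eqref{ODE} that belong to $L^2_\nu$ near $-\infty$ form a three-dimensional space $\mathcal U$. The nonzero functional $[y,\cdot]$ vanishes on $\mathcal U$, as is seen by letting $x\to-\infty$. Therefore $D=0$ if and only if $w\in\mathcal U$, that is, if and only if $\lambda$ is an eigenvalue. For $\Re\lambda>0$ and $\eta\neq0$, all elements of $\mathcal U$ decay exponentially at $-\infty$, with their derivatives.

Now replace $(a,b)$ by $(1-t)(1,\nu_0^2)+t(a,b)$ with $t\in[0,1]$, and define $D$ as $[y,w]$. The bound \eqref{apriori} is uniform in $t$. So for a fixed large $\lambda>0$ the real number $D$ does not vanish during this deformation. At $t=0$ it equals $-P'(r)$, which is negative because $r$ is simple and is the largest real root of $P$. Thus $D(\lambda,\eta)<0$ for large $\lambda>0$, and the last assertion follows.
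\end{proof}

If $\lambda$ is imaginary, we may also take $y=\bar w$. Letting $x\to+\infty$ gives the flux identity
\begin{equation}\label{flux}
[\bar w,w]=0\qquad\text{for the Jost solution with }\lambda\in i\R .
\end{equation}

\subsection{The resolvent for large parameters}

The constants in this subsection may depend on $\kappa$ and $\nu$. We put $\beta_1:=\frac12\min(\beta_0,\nu\kappa)$.

\begin{lemma}\label{lem-res}
There is $M>0$ such that $(\lambda-A_\eta)^{-1}$ exists and is uniformly bounded in $L^2_\nu$ for $\Re\lambda\geq-\beta_1$ and $|\lambda|+\eta^2\geq M$.
\end{lemma}

\begin{proof}
Write $\|v\|_m:=\|e^{\nu x}v\|_{H^m}$. Let $(\lambda-A_\eta)v=F$ and $z:=B^{-1}v$. Choose $\chi>0$ with $\chi'/\chi=2\nu+\psi/\kappa$. Then $\chi\asymp\chi'\asymp e^{2\nu x}$, $|\chi'''|\leq C\chi$, and $(a\chi)'\geq2\nu\kappa\chi$. Multiplying the equation by $\chi\bar v$ and integrating by parts gives
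\begin{align*}
&\int\Big(\chi\Re\lambda+\tfrac12(a\chi)'\Big)|v|^2+\frac{\eta^2}{2}\int\chi'\big(3|z'|^2+|z|^2\big)\\
&\qquad=\Re\int\chi\bar v(F+Kv)+\frac{\eta^2}{2}\int\chi'''|z|^2 .
\end{align*}
Since $\|Kv\|_0\leq C\|v\|_{-1}$, we obtain
$$
\|v\|_0^2+\eta^2\|v\|_{-2}^2\leq C\big(\|F\|_0^2+\|v\|_{-1}^2+\eta^2\|v\|_{-3}^2\big).
$$
Let $\Pi$ restrict the Fourier transform of $e^{\nu x}v$ to $|\xi|\leq N$. For a fixed large $N$, the frequencies $|\xi|>N$ in the last two terms are absorbed by the left side, so
\begin{equation}\label{res1}
\|v\|_0^2\leq C\|F\|_0^2+C(1+\eta^2)\|\Pi v\|_0^2 .
\end{equation}
On $|\xi|\leq N$, the symbol of $-B^{-1}$ takes values in a compact subset of the open right half-plane. For large $M$, the equation $(\lambda-\eta^2B^{-1})\Pi v=\Pi(F+av'+Kv)$ therefore gives
$$
(|\lambda|+\eta^2)\|\Pi v\|_0\leq C(\|F\|_0+\|v\|_0).
$$
Inserting this in \eqref{res1} and increasing $M$, we get $\|v\|_0\leq C\|F\|_0$. Since the index is zero, the lemma follows.
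\end{proof}

\begin{corollary}\label{cor-cont}
A wave number $\eta\neq0$ is stable if and only if $D(\lambda,\eta)\neq0$ for $\Re\lambda\geq0$. If $D(\cdot,\eta)$ has no imaginary zero for any $\eta$ in an interval $\mathcal I\subset(0,\infty)$, and one $\eta\in\mathcal I$ is stable, then every $\eta\in\mathcal I$ is stable.
\end{corollary}

\begin{proof}
By Lemmas \ref{lem-Evans} and \ref{lem-res}, the spectrum in $\{\Re\lambda\geq-\beta_1\}$ is a finite set in a fixed disc. Since $\eta^2B^{-1}$ is a bounded perturbation, the total multiplicity in $\{\Re\lambda>0\}$ is locally constant on $\mathcal I$.
\end{proof}

\subsection{The low-frequency region}

The next lemma is not new: the spectral resolution of $A_0$ by squared eigenfunctions is given in \cite{CLLW}. We need the formula \eqref{w0} later, so we verify it directly, using the Lax equation of \cite{CH} and the Liouville transformation of \cite{C}.

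\begin{lemma}\label{lem-1D}
For $\eta=0$ and $\Re\lambda>-\beta_0$, the Jost solution is a multiple of
\begin{equation}\label{w0}
w=ae^{-r\zeta}(r+s)^2 .
\end{equation}
The only eigenvalue of $A_0$ in this half-plane is $\lambda=0$.
\end{lemma}

\begin{proof}
Since $\ddot s=-s\dot s$, the function $\Phi:=e^{-r\zeta/2}(r+s)$ solves $\ddot\Phi=(r^2/4-\dot s)\Phi$. By \eqref{ids}, $\varphi:=\sqrt a\,\Phi$ satisfies $a^{3/2}(\varphi''-\varphi/4)=\ddot\Phi-(1/4-\dot s)\Phi$. Hence
\begin{equation}\label{Lax}
4\varphi''=\big(1-(1-r^2)a^{-2}\big)\varphi ,
\end{equation}
and $w=\varphi^2$ satisfies $Bw=(1-r^2)a^{-1}(w/a)'$. Differentiation of \eqref{w0} gives
\begin{align*}
a(w/a)'&=e^{-r\zeta}(r+s)\big[\nu_0^2-s^2-r(r+s)\big],\\
\kappa w'/a&=e^{-r\zeta}(r+s)\big[(1-r^2)(1-s^2)-\kappa(1+rs)\big],
\end{align*}
so that $a^2Bw-\kappa w'/a=r(r^2-\nu_0^2)w/a$. By \eqref{Lb}, $(Lw')'=a^{-1}(a^2Bw-\kappa w'/a)'$. Thus \eqref{ODE} reduces to $r(r^2-\nu_0^2)=\lambda(1-r^2)$, which is the equation $P(r)=0$. The function \eqref{w0} belongs to $L^2_\nu$ near $-\infty$ only if $r=\nu_0$, and then $\lambda=0$.
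\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-stab}(i)]
By Lemma \ref{lem-res}, we only need to consider the compact set $\{\Re\lambda\geq-\beta_1,\ |\lambda|\leq M\}$. The spectrum of $A_0$ there is the double eigenvalue $0$, and $\|A_\eta-A_0\|=O(\eta^2)$. For small $\eta$, the spectrum of $A_\eta$ there consists of the two eigenvalues of Proposition \ref{prop-GLP}. We decrease $\eta_0$ once $\beta\leq\beta_1$ has been fixed in part (ii).
\end{proof}

\subsection{The high-frequency region}

To obtain a range that is uniform in the amplitude, we diagonalize \eqref{ODE} with frozen coefficients. One of the four modes may oscillate much faster than the others, and we control it by the flux identity.

\begin{lemma}\label{lem-short}
If $\Lambda_0:=(\eta^2\kappa^3)^{1/4}$ exceeds an absolute constant, then $D(i\omega,\eta)\neq0$ for all $\omega\in\R$.
\end{lemma}

\begin{proof}
All constants in this proof are absolute. Suppose that $\Lambda_0\geq1$ and that $\lambda=i\omega$ is an eigenvalue. By conjugation we may assume $\omega\geq0$. The vector
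$$
Y=(y_0,y_1,y_2,y_3):=\big(w,\ w',\ aw'',\ (aw'')'-bw'+\lambda(w-w'')\big)
$$
satisfies $Y'=\mathbb MY+(0,0,by_1,0)$, where $\mathbb MY:=(y_1,\,y_2/a,\,y_3+\lambda y_2/a-\lambda y_0,\,\eta^2y_0)$. The eigenvalues of $\mathbb M$ are $-r_j$, where $r_j(x)$ are the roots of $Q(r):=ar^4+\lambda(r^3-r)-\eta^2$. Right and left eigenvectors are
\begin{align*}
e_j&=\big(1,\ -r_j,\ ar_j^2,\ -ar_j^3+\lambda(1-r_j^2)\big),\\
\ell_j(Y)&=y_3-r_jy_2+(ar_j^2+\lambda r_j)(y_1-r_jy_0),
\end{align*}
and $\ell_j(e_j)=-Q_r(r_j)$.

\emph{Step 1: the roots.} Define $\varrho(x)\geq1$ by $a\varrho^4+\omega\varrho^3=\eta^2+\omega$, and put $\Lambda:=a\varrho+\omega$ and $\alpha:=a\varrho/\Lambda$. Since $\eta^2\leq\Lambda\varrho^3\leq\Lambda^4/\kappa^3$, we have $\Lambda\geq\Lambda_0$. Moreover, $Q(i\varrho\xi)=\Lambda\varrho^3q(\xi)$, where
$$
q(\xi)=\alpha\xi^4+(1-\alpha)(\xi^3+\varrho^{-2}\xi)-q_0,\qquad q_0:=1-(1-\alpha)\varrho^{-3}\geq\alpha .
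$$
Consider $q$ for $(\alpha,\varrho^{-1})$ in the closed square $[0,1]^2$. If $\alpha>0$, then $(\alpha\xi^4-q_0)/(\xi^3+\varrho^{-2}\xi)$ has a positive derivative and maps each half-line onto $\R$. So $q$ has one simple positive zero, one simple negative zero, and a nonreal conjugate pair. If $\alpha=0$, then $q$ has one simple real zero and a nonreal conjugate pair. As $\alpha\to0$, the negative zero is $-1/\alpha+O(1)$.

Let $r_4$ correspond to the negative zero. By compactness, there is $\gamma>0$ such that, with suitable labels,
\begin{gather*}
\Re r_1\geq2\gamma\varrho,\qquad r_2=-\bar r_1,\qquad r_3,r_4\in i\R,\\
|r_j|\leq C\varrho,\quad |Q_r(r_j)|\asymp\Lambda\varrho^2\quad(j\leq3),\qquad
|r_4|\leq C\varrho/\alpha,\quad |Q_r(r_4)|\asymp\Lambda\varrho^2/\alpha^2 .
\end{gather*}

\emph{Step 2: the amplitudes.} Write $Y=\sum n_je_j$ and $\mathbf n:=(n_1,n_2,n_3)$. Identity \eqref{flux} reads
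$$
\bar y_0y_3-\bar y_3y_0-\bar y_1y_2+\bar y_2y_1+\lambda(|y_1|^2-|y_0|^2)=0,
$$
or, in the basis $e_j$,
$$
\bar n_2n_1Q_r(r_1)+\bar n_1n_2Q_r(r_2)+|n_3|^2Q_r(r_3)+|n_4|^2Q_r(r_4)=0 .
$$
Hence $|n_4|\leq C\alpha|\mathbf n|$, and consequently
$$
|y_0|\leq C|\mathbf n|,\qquad|y_1|\leq C\varrho|\mathbf n|,\qquad|y_2|\leq C\Lambda\varrho|\mathbf n| .
$$
Let $j\leq3$. Since $|a'|\leq1$, we have $r_j'=-a'r_j^4/Q_r(r_j)=O(\varrho^2/\Lambda)$. The $x$-derivative of $ar_j^2+\lambda r_j$ is therefore $O(\varrho^2)$, and those of $ar_j^3+\lambda r_j^2$ and $Q_r(r_j)$ are $O(\varrho^3)$. Differentiating $n_j=-\ell_j(Y)/Q_r(r_j)$ and using \eqref{Lb}, we obtain
\begin{equation}\label{amp}
|n_j'+r_jn_j|\leq C\Lambda_0^{-1}(\varrho+s')|\mathbf n|,\qquad j=1,2,3 .
\end{equation}

\emph{Step 3: the contradiction.} At $x=\infty$ we have $P(i\varrho\xi)=\Lambda\varrho^3[q(\xi)+\nu_0^2\xi^2/(\Lambda\varrho)]$. For large $\Lambda_0$, the polynomial $P$ thus has a root with real part at least $\frac32\gamma\varrho(\infty)$, and this root must be $r$. Put $T(x):=\gamma\int_0^x\varrho\,dx'$. Then $e^{T}|\mathbf n|\to0$ as $x\to+\infty$. The same holds as $x\to-\infty$, where elements of $\mathcal U$ grow more slowly than any exponential. So $S:=\sup e^T|\mathbf n|$ is finite. Integrating \eqref{amp} from $-\infty$ for $j=1$, and from $+\infty$ for $j=2,3$, gives
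$$
S\leq C\Lambda_0^{-1}S\,\sup_x\int_\R e^{-|T(x)-T(x')|}(\varrho+s')\,dx'\leq C\Lambda_0^{-1}S .
$$
For large $\Lambda_0$ this forces $w=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-stab}(ii)]
In the original units, the hypothesis of Lemma \ref{lem-short} follows from $\eta^2\geq C_0c^4/k^3$. Very large $\eta$ are stable by Lemma \ref{lem-res}, so this whole range is stable by Corollary \ref{cor-cont}. Lemma \ref{lem-res} and compactness give a resolvent bound on $\{\Re\lambda\geq0\}$ that is uniform in the range. By \eqref{apriori}, the orthogonal sum of the operators $A_\eta$ over a countable dense subset of the range generates a $C_0$-semigroup. It decays exponentially by the Gearhart--Pr\"uss theorem \cite[Theorem V.1.11]{EN}. Continuity in $\eta$ completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm-inst}}\label{sec-4}

The instability is caused by the quantity
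$$
\cL:=\log\frac{1+\nu_0}{1-\nu_0}=\log\frac{(1+\nu_0)^2}{\kappa}=\lim_{x\to+\infty}(\zeta-x),
$$
which measures the delay of a characteristic of $a\partial_x$ near the crest. It is asymptotic to $\log(c/k)$ as $c/k\to\infty$.

\subsection{Preliminary results}

Let $\lambda=0$ and $\eta\neq0$. On $x>0$ we use the variable $p:=\psi/\nu_0^2\in(0,1)$, so that the crest is at $p=1$. We write a positive multiple of the Jost solution as $w(x)=W(p)$. The multiple does not affect the sign of \eqref{Evans}. Set
$$
h:=\frac{\eta^2}{\nu_0^4},\qquad\theta:=\frac{\nu_0}{s}=\sqrt{1+\frac{\kappa p}{1-p}},\qquad g:=\frac{(1-p)W_{pp}}{\theta},\qquad G:=p^3g .
$$

\begin{lemma}\label{lem-D0}
The functions $W$ and $G$ are positive, increasing, and convex, $G\in C^1[0,1]$, and
\begin{equation}\label{WG}
W(p)=\int_0^p\frac{p-q}{1-q}\,\theta g\,dq,\qquad G(p)=h\int_0^p\frac{p-q}{q}\,\theta W\,dq .
\end{equation}
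Moreover,
\begin{equation}\label{D0}
\frac{D(0,\eta)}{2\nu_0^3G(1)}=(\nu_0\cL-2)g(1)-\int_0^1\theta\,\frac{g(1)-g(p)}{1-p}\,dp-\frac{W(1)G_p(1)}{G(1)} .
\end{equation}
\end{lemma}

\begin{proof}
We have $p'=-\nu_0p/\theta$, $a=(1-p)\theta^2$, and $Lp'=0$. Hence
$$
Lw'=-\big(a(p')^3W_{pp}\big)_p=\nu_0^3G_p .
$$
So \eqref{ODE} becomes $G_{pp}=h\theta W/p$, and $\eta^2\int_0^\infty w\,dx=\nu_0^3G_p(1)$. As $p\to0$, the functions $W$ and $G$ behave like positive multiples of $p^R$ and $p^{R+1}$, where $R>1$ solves $R^2(R^2-1)=h$. This gives \eqref{WG}, which propagates positivity to $(0,1)$. Since $W$ is bounded and $\theta$ is integrable, $G\in C^1[0,1]$.

Because $\theta^2=\nu_0^2+\kappa/(1-p)$, we have
$$
\int_0^p\frac{\theta\,dq}{1-q}=2\theta(p)-2+\nu_0\cL+\nu_0\log\frac{\theta(p)-\nu_0}{\theta(p)+\nu_0}.
$$
Therefore $W_p=2g(1)\theta+\Sigma+o(1)$ as $p\to1$, where $\Sigma$ is the sum of the first two terms on the right of \eqref{D0}. On the other hand, $s=\nu_0^2x/(2\kappa)+O(x^3)$ and $p=1+O(x^2)$ as $x\to0$, so
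$$
W_p=-\frac{w'(x)}{ps}=-\frac{w'(0)}{\nu_0}\,\theta-\frac{2\kappa w''(0)}{\nu_0^2}+o(1).
$$
Comparing the expansions gives $\kappa w'(0)w''(0)=\nu_0^3g(1)\Sigma$, and \eqref{D0} follows from \eqref{Evans}.
\end{proof}

\subsection{An explicit unstable wave number}

The next lemma and Lemma \ref{lem-Evans} prove Theorem \ref{thm-inst}(i), because $c\geq250k$ means $\kappa\leq2/249$.

\begin{lemma}\label{lem-explicit}
If $\kappa\leq2/249$ and $h=12$, then $D(0,\eta)>0$.
\end{lemma}

\begin{proof}
The quantity $\nu_0\cL$ decreases in $\kappa$, and $\Theta:=\int_0^1(\theta-1)\,dp=\kappa\cL/(2\nu_0)$ increases in $\kappa$. At $\kappa=2/249$ we have $\nu_0>0.9959$ and $6.206<\cL<6.207$. Thus
\begin{equation}\label{numbers}
\nu_0\cL>6.18,\qquad\Theta<0.0251 .
\end{equation}

The function $\theta$ is analytic and nonzero for $|p|<1$. Its Taylor coefficients are positive, because $\log\theta=\frac12\sum_{j\geq1}(1-\nu_0^{2j})p^j/j$. The equation for $W$ has a regular singular point at $p=0$ with exponents $\pm2$ and $\pm i\sqrt3$. Hence we may take $W=p^2f$, where $f=\sum f_jp^j$ and $g=\sum g_jp^j$ converge for $|p|<1$, $f_0=1$, $g_0=2$, and
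$$
(j+1)(j+2)f_j=\sum_{i\leq j}(\theta g)_i,\qquad(j+2)(j+3)g_j=12(\theta f)_j .
$$
Since $(j+1)(j+2)^2(j+3)>12$ for $j\geq1$, induction shows that all $f_j$ and $g_j$ are positive and that
$$
g_j\geq\frac{12(g_0+\dots+g_j)}{(j+1)(j+2)^2(j+3)} .
$$
In particular, $g_1\geq2/5$ and $g_2\geq12/95$, so $g(1)>5/2$.

We next bound $G_p(1)=12\int_0^1\theta W\,dp/p$. By \eqref{WG},
$$
\int_0^1\frac Wp\,dp=\int_0^1\theta gm\,dq,\qquad m(q):=\frac1{1-q}\int_q^1\frac{p-q}{p}\,dp=1+\frac{q\log q}{1-q}.
$$
Here $0\leq m\leq1-q$, so $(\theta-1)m\leq\kappa q/2$. Also $\int_0^1(1-q)m\,dq=\frac14$ and $\int_0^1qm\,dq=\frac74-\frac{\pi^2}6$. Convexity gives $g(q)\leq2(1-q)+qg(1)$ and $W/p\leq W(1)\leq(1+\Theta)g(1)$. Consequently,
$$
G_p(1)\leq6+\big[21-2\pi^2+3\kappa+12\Theta(1+\Theta)\big]g(1)\leq6+1.6\,g(1)\leq4g(1).
$$
It follows that $g_p(1)=\sum jg_j=G_p(1)-3g(1)\leq g(1)$.

Let $H_j:=\sum_{i=1}^j1/i$. Then
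$$
\int_0^1\theta\,\frac{g(1)-g}{1-p}\,dp\leq\sum H_jg_j+\Theta g_p(1),\qquad W(1)=\int_0^1\theta g\,dp\leq\sum\frac{g_j}{j+1}+\Theta g(1).
$$
We have $H_j+4/(j+1)\leq4+j/30$ for all $j\geq0$. This is immediate for $j\leq5$. For $j\geq6$ it follows from $H_j\leq1+\log j\leq\log30+j/30$ and $\log30+4/7<4$. Inserting these bounds and \eqref{numbers} in \eqref{D0}, we conclude that
$$
\frac{D(0,\eta)}{2\nu_0^3g(1)^2}\geq\nu_0\cL-6-\frac1{30}-5\Theta>0.02 .\qedhere
$$
\end{proof}

\subsection{The unstable band}

For general $h$ we estimate \eqref{D0} by convexity alone.

\begin{lemma}\label{lem-band}
There is an absolute constant $C_2\geq3$ such that $D(0,\eta)>0$ whenever $C_2/\cL\leq h\leq1/(C_2\kappa^3)$.
\end{lemma}

\begin{proof}
Put $l:=\min(1/2,h^{-1/3})$, so that $hl^3\leq1$. If $C_2$ is large, the hypothesis implies $\kappa\leq l$. Since $\theta\leq1+\sqrt{\kappa/(1-p)}$, we have $\int_{1-l}^1\theta\,dp\leq3l$. Normalize $G(1)=1$, so that $g\leq8$ on $[1/2,1]$. By Taylor's formula and convexity,
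$$
W(1)=W(1-l)+lW_p(1-l)+\int_{1-l}^1\theta g\,dp\leq2W(1-l/2)+24l .
$$
By \eqref{WG}, $1=G(1)\geq hl^2W(1-l/2)/8$. Hence
$$
W(1)\leq\frac{40}{hl^2},\qquad G_p(1)\leq G_p(1-l)+6hlW(1)\leq\frac{241}{l}.
$$
Next, $1-g\leq1-G\leq\min\{1,241(1-p)/l\}$. So the integral in \eqref{D0} is at most
$$
\int_0^1\Big(1+\sqrt{\kappa/t}\Big)\min\Big\{\frac1t,\frac{241}l\Big\}dt\leq\log\frac1l+C .
$$
Finally, $\nu_0\cL\geq(1-\kappa)\log(1/\kappa)\geq\log(1/\kappa)-1$. Thus, with an absolute constant $C$,
$$
\frac{D(0,\eta)}{2\nu_0^3}\geq\log\frac l\kappa-\frac{C}{hl^3}.
$$
The right side equals $-\frac13\log(h\kappa^3)-C$ if $h\geq8$, and $\log\frac1{2\kappa}-8C/h$ if $h\leq8$. Both are positive under the hypothesis if $C_2$ is large.
\end{proof}

\subsection{The lower edge of the band}

It remains to treat $\eta^2\cL\leq C_2$. To prove stability there, we must control $D$ on the whole imaginary axis.

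\begin{lemma}\label{lem-edge}
Let $\delta\in(0,1)$ and let $\kappa$ be sufficiently small. If $2+\delta\leq\eta^2\cL\leq C_2$, then $D(0,\eta)>0$. If $0<\eta^2\cL\leq2-\delta$, then $D(i\omega,\eta)\neq0$ for all $\omega\in\R$.
\end{lemma}

\begin{proof}
Let $\lambda=i\omega$, $\eta>0$, $\eta^2\cL\leq C_2$, and $x\geq0$. The constants are independent of $\kappa,\eta,\omega$, and $o(\cdot)$ refers to $\kappa\to0$, uniformly in the other parameters. Note that $\eta=o(1)$.

By \eqref{ids},
$$
x=\int_\kappa^a\sqrt{\frac{t}{t-\kappa}}\,\frac{dt}{1-t}\leq\frac{2a}{1-a},\qquad\text{so}\qquad a\geq\frac{x}{2+x}.
$$
Hence $s\to1$ and $\psi\to e^{-x}$ for each $x>0$, and
\begin{equation}\label{geom}
\psi(x')\leq C\psi(x)e^{-3(x'-x)/4}\quad(x'\geq x),\qquad|\zeta-\cL|\leq C(1+x+|\log x|).
\end{equation}
The first bound also holds with $\dot s$ in place of $\psi$.

\emph{Step 1: an integral equation.} Put $f:=w/\psi$ and $z:=-\psi f'=-(w'+sw)$. For any smooth $w$,
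$$
\psi(Lw')'=\Big(\frac\psi a(\ddot z+\dot sz)\Big)',\qquad\psi Bw=\Big(\frac\psi a\dot z\Big)'+\kappa\frac\psi a\Big(\frac wa\Big)' .
$$
Indeed, as operators on $f$, both sides are formally symmetric in the first identity and skew-symmetric in the second. They have the same leading coefficient, and by \eqref{ids} they agree on $f=1$ and $f=1/\psi$. These properties force equality. For the Jost solution, multiplying \eqref{ODE} by $\psi$ and integrating from $+\infty$ now gives
$$
\ddot z-\lambda\dot z+\dot sz=\eta^2\Gamma_1f+\lambda\Gamma_2f,
$$
where
$$
\Gamma_1f:=\frac a\psi\int_x^\infty\psi^2f\,dx',\qquad\Gamma_2f:=2\dot sf+\frac1{\dot s}\int_x^\infty(\dot s^2)'f\,dx' .
$$
The homogeneous equation has the solutions $\lambda+s$ and $e^{\lambda\zeta}(\lambda-s)$, and it has no nonzero solution that decays at $+\infty$. Therefore
\begin{equation}\label{z}
z(\zeta)=\int_\zeta^\infty\mathcal K(\zeta,\tau)(\eta^2\Gamma_1f+\lambda\Gamma_2f)\,d\tau ,
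\end{equation}
where, with $s_\tau$ the value of $s$ at $\zeta=\tau$ and $E:=e^{-\lambda(\tau-\zeta)}$,
$$
\mathcal K=\frac{1}{\nu_0^2-\lambda^2}\Big[(ss_\tau-\lambda^2)\frac{1-E}{\lambda}+(s_\tau-s)(1+E)\Big].
$$
Quotients by $\lambda$ are extended continuously to $\lambda=0$. We have $|\lambda\mathcal K|\leq C$ and $|\mathcal K|\leq C(1+\tau-\zeta)$. If $\tau=\zeta(x')$, then $\tau-\zeta\leq x'-x+\log(4/a(x))$.

Let $\|f\|:=\sup_{x\geq0}e^{-x/4}|f|$, which is finite since $\Re r\geq\nu_0$. By \eqref{geom},
\begin{equation}\label{Gamma}
|\Gamma_1f|\leq Ca\psi e^{x/4}\|f\|,\qquad|\Gamma_2f|+\int_\zeta^\infty|\Gamma_2f|\,d\tau\leq C\dot se^{x/4}\|f\| .
\end{equation}
For the integral we used $\dot s\,d\tau=ds$, integration by parts, and $\nu_0-s\asymp\dot s$. So the two terms of \eqref{z} contribute at most $C\eta^2(1+\log\frac1a)e^{x/4}\|f\|$ and $C\frac\kappa ae^{x/4}\|f\|$ to $|f'|$. Integrating from $0$, and using $\int_0^\infty(a^{-1}-1)\,dx=\cL$, we get
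$$
f=f(0)+\eta^2T_1f+T_2f,\qquad\|T_1\|\leq C,\qquad\|T_2\|\leq C\kappa\cL=o(1),
$$
where the linear operators $T_1,T_2$ do not depend on $\eta$. Hence $f(0)\neq0$, and we normalize $f(0)=1$. If a subscript $0$ refers to $\eta=0$ with the same $\lambda$, then
\begin{equation}\label{f}
\|f-1\|=o(1),\qquad\|f-f_0\|\leq C\eta^2 .
\end{equation}

\emph{Step 2: boundary values.} Define
$$
\rho:=-\frac{w'(0)}{w(0)},\quad\mu:=\frac{\lambda w'(0)-2\kappa w''(0)}{w(0)},\quad I:=\frac1{w(0)}\int_0^\infty w\,dx,\quad d:=\frac{D}{w(0)^2}.
$$
By \eqref{f}, $I=1+o(1)$. Identity \eqref{flux} at $x=0$ reads $\Im(\bar\rho\mu)=-\omega-2\eta^2\Im I$. Together with \eqref{Evans}, this gives
\begin{equation}\label{d}
d=\rho\mu-\lambda-2\eta^2I,\qquad\Im d=2\Re\rho\,\Im\mu .
\end{equation}

For $\eta=0$, the equation for $r$ is $(r^2-\nu_0^2)(r+\lambda)=\kappa\lambda$. Since $\Re r\geq\nu_0$, it implies $r=\nu_0+O(\kappa\min(1,|\omega|))$. From \eqref{w0} and \eqref{Lax} we compute
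\begin{equation}\label{zero}
\rho_0=\frac{\lambda}{r(r+\lambda)},\qquad\mu_0=\nu_0^2-\frac\lambda r-\kappa\rho_0^2,\qquad d_0=-\lambda\rho_0\big(2+O(\kappa)\big).
\end{equation}

We have $\rho=z(0)/\nu_0^2$ and $\mu=\nu_0^2+(2\dot z(0)-\lambda z(0))/\nu_0^2$. Thus \eqref{z} yields
\begin{equation}\label{diff}
\begin{pmatrix}\rho-\rho_0\\ \mu-\mu_0\end{pmatrix}
=\frac1{\nu_0^2}\int_0^\infty\begin{pmatrix}\mathcal K_\rho\\ \mathcal K_\mu\end{pmatrix}\big(\eta^2\Gamma_1f+\lambda\Gamma_2(f-f_0)\big)\,d\zeta,
\end{equation}
where
$$
\mathcal K_\rho=\frac{s(1+e^{-\lambda\zeta})-\lambda(1-e^{-\lambda\zeta})}{\nu_0^2-\lambda^2},\qquad\mathcal K_\mu=s\,\frac{1-e^{-\lambda\zeta}}\lambda-1-e^{-\lambda\zeta}.
$$
These kernels satisfy $|\mathcal K_\rho|\leq C/(1+|\omega|)$, $|\mathcal K_\mu|\leq2+x+\cL$, and $|\lambda\mathcal K_\mu|\leq2(1+|\omega|)$. By \eqref{Gamma} and \eqref{f}, the terms with $\Gamma_2$ contribute $O(\eta^2\min(1,|\omega|))$ to $\rho-\rho_0$ and $O(\eta^2(1+|\omega|))$ to $\mu-\mu_0$. It follows that
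$$
|\rho-\rho_0|\leq C\eta^2,\qquad|\mu|\leq C(1+|\omega|),\qquad|\rho_0(\mu-\mu_0)|\leq C\eta^2(1+|\omega|).
$$
Since
\begin{equation}\label{dd}
d-d_0=(\rho-\rho_0)\mu+\rho_0(\mu-\mu_0)-2\eta^2I
\end{equation}
and $|d_0|\geq\omega^2/(1+|\omega|)$, the function $d$ can vanish only if $|\omega|\leq C\eta$.

\emph{Step 3: the region $|\omega|\leq C\eta$.} Put
$$
E_*:=e^{-\lambda\cL},\qquad Z:=\frac{\eta^2}2\,\frac{1-E_*}{\lambda},\qquad\text{so that}\qquad|Z|\leq\min\Big\{\frac{\eta^2\cL}2,\frac{\eta^2}{|\omega|}\Big\}.
$$
The function $a^{-1}\Gamma_1f$ is bounded by $Ce^{-x/2}$ and converges pointwise to $e^{-x}/2$. By \eqref{geom}, $\mathcal K_\rho-(1+E_*)\to0$ for each $x>0$, and $\mathcal K_\mu=s(1-E_*)/\lambda+O(1+x+|\log x|)$. Dominated convergence in \eqref{diff}, with $d\zeta=dx/a$, gives
\begin{equation}\label{rhomu}
\rho=\rho_0+\frac{\eta^2}2(1+E_*)+o(\eta^2),\qquad\mu=\mu_0+Z(1+o(1))+O(\eta^2).
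\end{equation}
By \eqref{zero}, $\rho_0=\lambda(1+o(1))$, $\Re\rho_0=\omega^2(1+o(1))$, and $\mu_0=\nu_0^2-\lambda+o(\eta)$. Substitution in \eqref{dd} yields
\begin{equation}\label{d-exp}
d=2\omega^2-\eta^2+\frac{\eta^2}2(1+E_*)Z+o(\eta^2).
\end{equation}
At $\omega=0$ this is $\eta^2(\frac12\eta^2\cL-1+o(1))$, which proves the first assertion.

Now let $\eta^2\cL\leq2-\delta$ and suppose that $d=0$. Then \eqref{d-exp} gives $2\omega^2\geq(\delta/2-o(1))\eta^2$, and hence $Z=O(\eta)$. Since $\Re(1+E_*)\geq0$ and $\omega\Im Z=-\frac12\eta^2(1-\cos\omega\cL)\leq0$, we obtain from \eqref{rhomu} that
$$
\Re\rho\geq\omega^2+o(\eta^2)>0,\qquad\omega\Im\mu\leq-\omega^2+o(\eta^2)<0 .
$$
So $\Im d\neq0$ by \eqref{d}, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-inst}(ii)]
Let $\kappa$ be small. By Theorem \ref{thm-stab}(i), Corollary \ref{cor-cont}, and Lemma \ref{lem-edge}, every $\eta$ with $0<\eta^2\cL\leq2-\delta/2$ is stable. By Lemmas \ref{lem-Evans}, \ref{lem-band}, and \ref{lem-edge}, there is a positive eigenvalue if
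$$
\frac{2+\delta/2}{\cL}\leq\eta^2\leq\frac{\nu_0^4}{C_2\kappa^3}.
$$
To return to the original units we multiply $\eta^2$ by $c-k$. The theorem follows because $c-k\sim c$, $\kappa\sim2k/c$, and $\cL\sim\log(c/k)$.
\end{proof}

\section{Proof of Theorem \ref{thm-nonlin}}\label{sec-5}

We use the approximation scheme of Grenier \cite{G}. It was applied to transverse instability in \cite{RT}, and to the CH-KP-I equation in \cite{CJ}. The semigroup bound in \cite{CJ} uses the positive sign of the transverse term in the Hamiltonian. That sign is not available here, so we argue by compactness.

\subsection{The linearized evolution}

Let $\sigma>0$ be the largest real part of an eigenvalue of $A_{j\eta_*}$ in $L^2_\nu$, over all $j\in\mathbb Z$. The maximum exists by Lemmas \ref{lem-Evans} and \ref{lem-res}. By Lemma \ref{lem-1D}, it is attained for some $j\neq0$.

\begin{lemma}\label{lem-semigroup}
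For $\eta\in\eta_*\mathbb Z$, any integer $m\geq0$, and $\sigma'>\sigma$, there is $C$ such that $\|e^{tA_\eta}\|_{H^m(\R)\to H^m(\R)}\leq Ce^{\sigma't}$ for $t\geq0$.
\end{lemma}

\begin{proof}
Let $\Pi_0$ be the Fourier projection onto $|\xi|\leq1$ and let $\Pi_1:=1-\Pi_0$. The multiplier $S:=-\kappa J+\eta^2B^{-1}$ is skew-adjoint. The operators $K+\kappa J$, $\psi\partial_x\Pi_0$, and $\Pi_0\psi\partial_x$ are compact on $H^m$. By \eqref{A-split}, $A_\eta$ is therefore a compact perturbation of
$$
(\partial_x+S)\Pi_0+\Pi_1(a\partial_x+S)\Pi_1 .
$$
The first block is skew-adjoint. The second differs from $a\partial_x$ by a bounded operator, so it generates a group.

On $\Pi_1H^m$ we use the equivalent norm $(\int a^{2m-1}|\partial_x^mv|^2dx)^{1/2}$. The leading terms in the symmetric part of the second block cancel:
$$
\Re\int a^{2m-1}\big(a\partial_x^{m+1}v+ma'\partial_x^mv\big)\overline{\partial_x^mv}\,dx=0 .
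$$
The other terms from $\Pi_1a\partial_x$ are compact. So is the contribution of $S\Pi_1$, because both its symbol and $a^{2m-1}-1$ vanish at infinity. Thus, in an equivalent norm, $A_\eta$ is the sum of a skew-adjoint and a compact operator. Its essential growth bound is zero, and a positive growth bound must be the real part of an eigenvalue \cite[Section IV.2]{EN}.

Let $v$ be an eigenfunction in $H^m$ with $\Re\lambda>0$. It has an antiderivative $w\in L^2$. For $\eta\neq0$ this follows from $B^{-1}v\in L^2$, and for $\eta=0$ we take $w=\lambda^{-1}(1-\partial_x^2)^{-1}Lv$. Then $w$ solves \eqref{ODE}, so it is a multiple of the Jost solution and belongs to $L^2_\nu$. Hence $\Re\lambda\leq\sigma$.
\end{proof}

\subsection{The nonlinear evolution}

For $u=\phi(x-ct)+v(x-ct,y,t)$, the evolution form of \eqref{CHKP} is
\begin{equation}\label{nonlin}
v_t=\mathcal Av+\mathcal N(v,v),\qquad\mathcal N(v,\tilde v):=-v\tilde v_x-J\big(v\tilde v+\tfrac12v_x\tilde v_x\big),
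\end{equation}
where $\mathcal A:=a\partial_x+K-B^{-1}\partial_y^2$. The multiplier $-B^{-1}\partial_y^2$ is skew-adjoint on every $H^m(\Omega)$, and solutions are understood through Duhamel's formula for its unitary group. It drops out of energy estimates in the norms $|v|_m^2:=\|v\|_{H^m}^2+\|v_x\|_{H^m}^2$.

The norm $|v|_3$ controls $v$, $\nabla v$, and $v_{xx}$ in $L^\infty$, and the operators $J$ and $\partial_xJ$ are bounded on $H^m$. The usual product and commutator estimates therefore give
$$
\frac d{dt}|v|_m\leq C_m(1+|v|_3)|v|_m,\qquad m\geq3 .
$$
By the standard Friedrichs regularization, data in $H^\infty(\Omega)$ generate a unique solution, which stays in $H^\infty(\Omega)$ as long as $|v|_3$ is bounded.

Choose $j\neq0$ and an eigenvalue $\lambda$ of $A_{j\eta_*}$ with $\Re\lambda=\sigma$, with eigenfunction $w'$. Put $v_1:=\Re(e^{\lambda t+ij\eta_*y}w')$ and $v_0:=v_1(0)$. Then $v_1$ has zero mean in $y$, and $\|v_1(t)\|_{L^2}=e^{\sigma t}\|v_0\|_{L^2}$. For $n\geq2$ define $v_n$ by
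$$
\partial_tv_n=\mathcal Av_n+\sum_{i=1}^{n-1}\mathcal N(v_i,v_{n-i}),\qquad v_n(0)=0 .
$$
Each $v_n$ has finitely many Fourier modes in $y$. Lemma \ref{lem-semigroup} with $\sigma'=3\sigma/2$ and induction give $\|v_n(t)\|_{H^m}\leq C_{n,m}e^{n\sigma t}$ for all $n$ and $m$. While $\epsilon e^{\sigma t}\leq1$, the sum $V:=\sum_{n=1}^N\epsilon^nv_n$ thus solves \eqref{nonlin} up to an error of size $C_N(\epsilon e^{\sigma t})^{N+1}$ in $|\cdot|_3$.

Let $v$ be the solution with $v(0)=\epsilon v_0$. As long as $\epsilon e^{\sigma t}\leq1$, $\|V\|_{H^5}\leq1$, and $|v-V|_3\leq1$, the same energy estimate gives
$$
\frac d{dt}|v-V|_3\leq C_*|v-V|_3+C_N(\epsilon e^{\sigma t})^{N+1},
$$
with $C_*$ independent of $N$. Fix $N$ with $(N+1)\sigma>C_*$. Then $|v-V|_3\leq C(\epsilon e^{\sigma t})^{N+1}$. Define $T_\epsilon$ by $\epsilon e^{\sigma T_\epsilon}=\vartheta$, where $\vartheta>0$ is small and independent of $\epsilon$. By continuity, the solution exists and satisfies these bounds on $[0,T_\epsilon]$. The orthogonal projection onto functions with zero mean in $y$ annihilates $\phi(\cdot-cT_\epsilon)-\phi(\cdot-x_0)$. Hence, for every $x_0$,
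$$
\|u(T_\epsilon)-\phi(\cdot-x_0)\|_{L^2}\geq\vartheta\|v_0\|_{L^2}-C\vartheta^2=:\delta_0>0 .
$$
This proves Theorem \ref{thm-nonlin}. \qed

\section{Conclusion}\label{sec-6}

Smooth solitary waves of the CH-KP equation behave like KP-II solitons under long and under short transverse perturbations, whatever their amplitude. At intermediate wave numbers the analogy fails for large waves, which are spectrally and nonlinearly unstable although they are stable in one dimension.

Several questions remain open. First, we have not decided stability in the intermediate band for amplitudes between the small ones of \cite{GLP} and $c=250k$. The number $250$ is not optimal, and we do not know whether a single critical value of $c/k$ separates stable from unstable waves. Second, we have not counted the unstable eigenvalues or excluded nonreal ones inside the band. Third, the upper edge of the band is determined only up to a constant factor. Finally, the nonlinear stability of small waves is still unproved, and it is unknown whether the instability found here ends in wave breaking.

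\end{document}
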